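\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OP}{\mathbb{O}P^2}
\newcommand{\tmf}{\mathit{tmf}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Elliptic genus and string cobordism in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Huang determined the elliptic genera of $24$ dimensional string manifolds. In this paper, we determine the image of string cobordism under the elliptic genus in every dimension. From dimension $32$ on, it is cut out of the image of spin cobordism by two congruences on the signature. One of them is a new theorem of Rokhlin--Ochanine type: the signature of a string manifold of dimension $16k+12$ is divisible by $32$. As applications, we find all signatures of string manifolds and show that $24$ is the largest multiple of $4$ in which the elliptic genus determines string cobordism.
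\end{abstract}

\maketitle

\section{Introduction}
A basic question about a genus is which values it takes on manifolds with a given tangential structure. Consider the \emph{elliptic genus}
\[
\phi:\Omega_*^{SO}\longrightarrow \Z\big[\tfrac12\big][\delta,\ep],\qquad |\delta|=4,\quad |\ep|=8,
\]
whose logarithm is $\int_0^z(1-2\delta t^2+\ep t^4)^{-1/2}dt$, and put $x=-8\delta$. For spin manifolds the answer is due to Chudnovsky, Chudnovsky, Landweber, Ochanine and Stong (see \cite{Lan88}):
\begin{equation}\label{spin}
\phi(\Omega_*^{Spin})=\Z[2x,x^2,\ep].
\end{equation}
The signature is the value of $\phi$ at $x=-8$, $\ep=1$. Thus \eqref{spin} contains the theorem of Rokhlin and Ochanine \cite{Och81} that $16$ divides the signature of a spin manifold of dimension $8k+4$.

For string manifolds, the image of the Witten genus is known in all dimensions \cite{Hop02,MH02,Dev19}. Much less is known about the elliptic genus. Building on \cite{MH02,HH22}, Han and Huang \cite{HH24} proved that $\phi$ maps $\Omega_{24}^{String}$ isomorphically onto the span of $x^6$, $24x^4\ep$, $x^2\ep^2$ and $8\ep^3$. Congruences modulo $3$ for twisted signatures were found by Chen and Han \cite{CH15} in dimension $24$, and recently by Wu and Wang \cite{WW26} in dimensions up to $28$. In arbitrary dimension, Hoekzema \cite{Hoe20} showed that the Wu classes $v_i$ of a string manifold vanish unless $8\mid i$. In dimension $16k+8$ the intersection form is therefore even, and $8$ divides the signature. We are not aware of a determination of $\phi(\Omega^{String}_{4m})$ for any $m>6$.

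In this paper we determine it for all $m$. Manifolds are smooth, and closed unless otherwise stated.

\begin{theorem}\label{main}
Let $m\geq1$. A polynomial $\sum_{j=0}^{\lfloor m/2\rfloor}a_jx^{m-2j}\ep^j$ is the elliptic genus of a $4m$ dimensional string manifold if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] The $a_j$ are integers, and they are even if $m$ is odd.
\item[(ii)] The last coefficient $a_{\lfloor m/2\rfloor}$ is divisible by $8$ if $m\equiv2 \bmod 4$, and by $4$ if $m\equiv3\bmod 4$.
\item[(iii)] If $m=1$ then $a_0=0$. If $m=6$ then $24\mid a_1$. If $m=2,3,4,5,7$ then, respectively,
\[
a_1=-288a_0,\quad 432a_0,\quad -576a_0,\quad 144a_0,\quad -144a_0.
\]
\end{enumerate}
\end{theorem}

The case $m=6$ is the image found in \cite{HH24}. For $m\geq8$ condition (iii) is empty, and the picture is periodic:
\[
\phi(\Omega_{4m}^{Spin})\big/\phi(\Omega_{4m}^{String})\ \cong\ 0,\ \ 0,\ \ \Z/8,\ \ \Z/2
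\qquad\text{for } m\equiv0,1,2,3 \bmod 4 .
\]

The proof rests on one new obstruction and one new construction. The obstruction improves the Rokhlin--Ochanine theorem for string manifolds.

\begin{theorem}\label{sigthm}
The signature of a string manifold of dimension $16k+12$ is divisible by $32$.
\end{theorem}

This is suggested by Witten's work on flux quantization \cite{Wit97}, where a similar factor of $2$ is implicit for spin $12$-manifolds with $w_4=0$. We prove it in Section \ref{sec:sig}. We lift the Wu classes to real $K$-theory by Bailey's splitting of $ko\wedge\tmf$ \cite{Bai10}, and then compare $\psi^2$ with $\psi^3$ in the manner of Adams and Atiyah \cite{AA66}.

For the construction, write $\lambda=p_1/2$ for the spin characteristic class, and $\widetilde T$ for the reduced complexified tangent bundle.

\begin{theorem}\label{exthm}
There is a $16$ dimensional spin manifold $X$ with a spin vector bundle $V$ of rank $7$ such that $\lambda(X)+2\lambda(V)=0$ and $\Ah(X,\widetilde T)$ is odd.
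\end{theorem}

We obtain $X$ in Section \ref{sec:ex} from a computation in twisted string bordism of $BG_2$. The closest earlier computation is Hill's \cite{Hil09}, for $BE_8$ through dimension $14$. In Section \ref{sec:main} we deduce Theorem \ref{main} by forming Cayley plane bundles over $X$ and over a few explicit manifolds. This use of projective plane bundles follows \cite{KS93,McT14,HH22}. From \cite{HH24} we use the existence of a string manifold with elliptic genus $8\ep^3$.

Theorem \ref{main} has two immediate applications. Setting $x=-8$ and $\ep=1$ gives all signatures of string manifolds, and shows that Theorem \ref{sigthm} is sharp for every $k\geq1$.

\begin{corollary}
The signatures of $n$ dimensional string manifolds form the group $d_n\Z$, where $d_4=0$, $d_8=224$, $d_{12}=7936$, and for $k\geq1$
\[
d_{16k}=1,\qquad d_{16k+4}=16,\qquad d_{16k+8}=8,\qquad d_{16k+12}=32.
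\]
\end{corollary}

Next, the rank of $\Omega_{4m}^{String}$ is the number of partitions of $m$ into parts $\geq2$. For $m\leq6$ this is the rank of the image in Theorem \ref{main}. For $m=7$ it is $4$, while the image has rank $3$. For $m\geq8$ it exceeds $\lfloor m/2\rfloor+1$, as one sees from $(2,2,m-4)$, $(2,3,m-5)$ and the $\lfloor m/2\rfloor$ partitions with at most two parts. So the injectivity proved in \cite{HH24} does not extend.

\begin{corollary}
The elliptic genus is injective on $\Omega_{4m}^{String}\otimes\Q$ if and only if $4m\leq24$.
\end{corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Preliminaries}\label{sec:pre}
In this section we fix notation and state the known results that we need.

Let $V$ be a real vector bundle whose complexification has Chern roots $\pm z_i$. We write $\ch V$ for $\ch(V\otimes\mathbb C)$, and $\ph_j$, $\Ah_j$ for the components of degree $4j$ of $\ch$ and $\Ah$. We denote by $\rho_j(V)$ the $j$-th $KO$-Pontryagin class, so that $\ch\rho_j$ is the $j$-th elementary symmetric function of the $e^{z_i}+e^{-z_i}-2$. For a spin manifold $M$ and a real virtual bundle $E$, the index $\Ah(M,E)=\int_M\Ah\ch E$ is an integer, and it is even if $\dim M\equiv4\bmod 8$.

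Let $M$ be oriented of dimension $4m$, with $\phi(M)=\sum a_jx^{m-2j}\ep^j$. At the $\Ah$-cusp one has $x=1+24q^{1/2}+\cdots$, $\ep=q^{1/2}+\cdots$ and $\phi(M)=\Ah(M)-\Ah(M,\widetilde T)q^{1/2}+\cdots$ (see \cite{HBJ}, \cite[Section 2]{HH24}). Hence the Witten genus is
\begin{equation}\label{a01}
W(M)=\Ah(M)+\Ah(M,\widetilde T)\,q+\cdots=a_0-(a_1+24ma_0)\,q+\cdots .
\end{equation}

\begin{theorem}[Hopkins--Mahowald {\cite[4.6, 6.25]{Hop02}}, Devalapurkar \cite{Dev19}]\label{witten}
The group $W(\Omega_*^{String})$ has a basis consisting of the modular forms $c\,E_4^iE_6^j\Delta^l$ with $i,l\geq0$ and $j\in\{0,1\}$. Here $c=24/\gcd(24,l)$ if $i=j=0$, $c=2$ if $j=1$, and $c=1$ otherwise.
\end{theorem}

In particular there are string manifolds $M_8$ and $M_{12}$ with Witten genera $E_4$ and $2E_6$.

The elliptic genus is multiplicative in fibre bundles with spin fibre and compact connected structure group \cite{Och88,BT89}. We have $\phi(K3)=2x$ and $\phi(\OP)=\ep^2$.

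The Witten genus is induced by a ring map $\sigma:MString\to\tmf$ \cite{Hop02,AHR}. Rationally, $\sigma$ corresponds under the Thom isomorphism to the characteristic class
\begin{equation}\label{Wclass}
\cW=\exp\Big(\sum_{j\geq2}G_{2j}\ph_j\Big)
\end{equation}
of string bundles, with coefficients in $\pi_*\tmf\otimes\Q=\Q[G_4,G_6]$. The $G_{2j}$ are the Eisenstein series with nonconstant part $\sum_{n,d\geq1}d^{2j-1}q^{nd}$, so $G_4=E_4/240$ and $G_6=-E_6/504$. At $q=0$ the class $\cW$ becomes $\Ah$.

Let $\cA$ be the mod $2$ Steenrod algebra, $\chi$ its conjugation, and $\cA_n$ the subalgebra generated by $Sq^1,\dots,Sq^{2^n}$. Then \cite{Mat16}
\begin{equation}\label{Htmf}
H^*(\tmf;\F_2)=\cA/\!/\cA_2,\qquad H_*(\tmf;\F_2)=\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots],
\end{equation}
where the $\zeta_i$ are the conjugates of Milnor's generators. In mod $2$ cohomology $\sigma^*$ is injective, and it is bijective below degree $16$ \cite{BM80}. So for a connective spectrum $Z$, the map $\pi_n(MString\wedge Z)\to\pi_n(\tmf\wedge Z)$ is $2$-locally bijective for $n\leq15$ and onto for $n=16$. At the prime $2$, $\pi_{15}\tmf=\Z/2$ is generated by the image of $\eta\kappa\in\pi_{15}^s$ \cite{BR21}.

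\begin{theorem}[Bailey {\cite[Theorem 1.1]{Bai10}}]\label{bailey}
After $2$-completion there is an equivalence of $ko$-modules
\[
ko\wedge\tmf\simeq\bigvee_{0\leq j\leq l}\Sigma^{8l+4j}ko\wedge B_1(j),
\]
where the $B_1(j)$ are the integral Brown--Gitler spectra and $B_1(0)=S^0$.
\end{theorem}

Finally, call a rational cohomology class \emph{integral} if it comes from cohomology with coefficients in $\Z_{(2)}$. Congruences between such classes are taken in the lattice of integral classes. By Adams \cite{Ada61}, if a complex virtual bundle is trivial on the $(2n-1)$-skeleton, then $2^r\ch_{n+r}$ is integral, and it has a lift which reduces to $\chi(Sq^{2r})\ch_n$ modulo $2$.

\section{Proof of Theorem \ref{sigthm}}\label{sec:sig}
Put $A=G_4$ and $B=G_6/4$, and expand
\[
\cW=\sum_{i,j}W_{i,j}A^iB^j,\qquad W_{i,j}\in H^{8i+12j}(BString;\Q).
\]
We abbreviate $\iota=W_{1,0}=\ph_2$ and $\omega=W_{0,1}=4\ph_3$.

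\begin{lemma}\label{wu}
The classes $W_{i,j}$ are integral. If $M$ is a string manifold and $z$ is an integral class of degree less than $8i+4j$, then $\int_MzW_{i,j}$ is even.
\end{lemma}
\begin{proof}
The Bockstein acts on \eqref{Htmf} by $\zeta_n\mapsto\zeta_{n-1}^2$. Its homology $\F_2[\zeta_1^8,\zeta_2^4]$ lies in even degrees. So $L=H_*(\tmf;\Z_{(2)})/\text{torsion}$ is polynomial on generators of degrees $8$ and $12$, and $L/2=\F_2[\zeta_1^8,\zeta_2^4]$. By Bott periodicity and Adams' theorem, $\iota$ and $\omega$ are integral and reduce to the nonzero classes $w_8$ and $Sq^4w_8=w_{12}$. They therefore generate $H^8$ and $H^{12}$ of $BString$ at $2$. Thus $L=\Z_{(2)}[A,B]$, and the $W_{i,j}$ are the pullbacks of the basis dual to the monomials. This proves integrality.

In the monomial basis of \eqref{Htmf}, the class dual to $\zeta_1^{8i}\zeta_2^{4j}$ is $\chi Sq(8i,4j)$, in Milnor's notation. It annihilates the image of the Bockstein, so it lifts to $H^*(\tmf;\Z_{(2)})$, and the lift agrees with $W_{i,j}$ on $L/2$. The top class of the normal Thom spectrum of $M$ is spherical, so
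\[
\int_MzW_{i,j}\equiv\int_MSq(8i,4j)z \mod 2 .
\]
The right side vanishes, because $Sq(8i,4j)$ has excess $8i+4j$.
\end{proof}

Next we realize $W_{l,0}$ and $W_{l-1,1}$ in the Chern character of a real bundle. We set $W_{-1,1}=0$.

\begin{proposition}\label{lift}
Let $M$ be a string manifold and $l\geq0$. There is $\xi\in KO(M)$ with
\[
\ch\xi=\sum_{r\geq0}4^{-r}c_r,\qquad c_r\in H^{8l+4r}(M;\Q)\ \text{integral},
\]
such that $c_0\equiv\pm W_{l,0}$ and $c_1\equiv\pm W_{l-1,1}$ modulo $4$.
\end{proposition}
\begin{proof}
We first work $2$-adically. Theorem \ref{bailey} gives a map $\tmf\to ko\wedge\tmf\to\Sigma^{8l}ko$. By the Thom isomorphism it defines a characteristic class $\xi\in ko^{8l}$ of string bundles, and
\begin{equation}\label{ell}
\Ah\cdot\ch\xi=\sum_{i,j}\ell(A^iB^j)W_{i,j}
\end{equation}
for a linear map $\ell:\Q[A,B]\to\Q_2$. Give $A^iB^j$ the weight $2i+3j$. Then $\ell$ vanishes in weights below $2l$. Applying $H\Z\wedge_{ko}-$ to the split projection onto $\Sigma^{8l}ko$ shows that $\ell$ takes a unit value on some monomial of weight $2l$.

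Now evaluate \eqref{ell} on the string bundle $\tau$ underlying $(L_1-1)(L_2-1)(L_3-1)$ over $(\mathbb CP^\infty)^3$. With $t_i=\ch_{\mathbb C}(L_i)-1$, formula \eqref{Wclass} gives
\[
\log\frac{\cW(\tau)}{\Ah(\tau)}=\sum_{n,d\geq1}\frac{q^{nd}}{d}\Big(\prod_{i=1}^3\big((1+t_i)^d-1\big)+\prod_{i=1}^3\big((1+t_i)^{-d}-1\big)\Big).
\]
This is divisible by $t_1$, so exponentiating does not change the terms linear in $t_1$. The coefficients of $t_1t_2t_3^2$ and $t_1t_2^2t_3^4$ in $\cW(\tau)/\Ah(\tau)$ are therefore
\[
\sum_{n,d} d^3q^{nd}=\alpha,\qquad -\sum_{n,d}\frac{7d^5+17d^3}{24}q^{nd}=-\frac76\,\beta,
\]
where $\alpha=A+\text{const}$ and $\beta=B+\frac{17}{28}A+\text{const}$. On an external sum of copies of $\tau$, the class $\ch\xi$ is a power series in the $t$'s with coefficients in $\Z_2$. Since $\cW/\Ah$ is multiplicative, we get $\ell(\alpha^i\beta^j)\in2^j\Z_2$ for all $i,j$. Moreover
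\[
\alpha^i\beta^j=A^iB^j+\tfrac{17j}{28}A^{i+1}B^{j-1}+(\text{terms of weight}\leq2i+3j-2).
\]

If $2i+3j=2l$, then $j$ is even and $\ell(A^iB^j)\in2^j\Z_2$. So $\ell(A^l)$ is a unit and $c_0\equiv\pm W_{l,0}\bmod4$. If $2i+3j=2l+1$, then $j$ is odd and
\[
4\ell(A^iB^j)\equiv-\tfrac{17j}{7}\,\ell(A^{i+1}B^{j-1})\mod 8 .
\]
This is a unit for $j=1$ and a multiple of $4$ for $j\geq3$. As $\Ah_1=0$, we get $c_1\equiv\pm W_{l-1,1}\bmod4$.

Finally, replace $\xi\in ko^{8l}(M)\otimes\Z_2$ by an element of $ko^{8l}(M)$ congruent to it modulo $4$. By Adams' theorem all $c_r$ are integral, and the two congruences persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sigthm}]
Let $\dim M=4m$ with $m=4k+3$. Put $U_i=4^i\Ah_i(M)$, so that $U=\sum U_i=\prod z_i/\sinh z_i$. This is the value of $\cW$ at $A=\frac1{15}$, $B=-\frac2{63}$. Hence $U$ is integral, and
\begin{equation}\label{U}
U_{2l}\equiv\pm W_{l,0}\mod4,\qquad U_{2l+1}\equiv\pm2W_{l-1,1}\mod 8 .
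\end{equation}
The identity $z/\tanh z=(z/\sinh z)^2\cdot\sinh(2z)/2z$ shows that the $L$-class is $U^2\sum_i4^i(U^{-1})_i$. Since $U_1=0$, and $(U^2)_{m-2}$ is even because $m$ is odd,
\begin{equation}\label{sigU}
\Sig(M)\equiv2\sum_{l=0}^{k}\int_M\big(U_{2l}U_{m-2l}+U_{2l+1}U_{m-2l-1}\big)\mod 32 .
\end{equation}

Fix $l\leq k$, take $\xi$ from Proposition \ref{lift}, and put $T_r=\int_Mc_rU_{m-2l-r}\in\Z_{(2)}$. By \eqref{U} we can write $U_{2l}=\pm c_0+4z$ and $U_{2l+1}=\pm2c_1+8z'$, with $z$, $z'$ integral of degrees $8l$, $8l+4$. Also $U_{m-2l}\equiv2W_{2k-l,1}\bmod4$ and $U_{m-2l-1}\equiv W_{2k+1-l,0}\bmod 2$. Since $l\leq k$, Lemma \ref{wu} applies to $z$ and $z'$ and gives
\begin{equation}\label{UT}
\int_MU_{2l}U_{m-2l}\equiv\pm T_0,\qquad \int_MU_{2l+1}U_{m-2l-1}\equiv\pm2T_1\mod16 .
\end{equation}

Let $\mu=\psi^3\xi-3^{4l}\xi$. The operation $\psi^d$ multiplies $c_r$ by $d^{4l+2r}$, so
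\begin{align}
2^{8(k-l)+6}\,\Ah(M,\psi^2\xi)&=\sum_r4^rT_r\equiv T_0+4T_1\mod16,\label{psi1}\\
3^{-4l}\,2^{8(k-l)+6}\,\Ah(M,\psi^2\mu)&=\sum_r4^r(9^r-1)T_r\equiv32\,T_1\mod256.\label{psi2}
\end{align}
If $l<k$, then \eqref{psi2} gives $8\mid T_1$. Suppose $l=k$. Then $\ch\mu=3^{4k}(2c_1+5c_2+\cdots)$, and since $\Ah_1=0$,
\[
\Ah(M,\mu^2)=3^{8k}\cdot20\int_Mc_1c_2\equiv0\mod4 .
\]
Now $\psi^2\mu=\mu^2-2\Lambda^2\mu$, and $\Ah(M,\Lambda^2\mu)$ is even because $\Lambda^2\mu$ is real. So $4\mid\Ah(M,\psi^2\mu)$, and \eqref{psi2} again gives $8\mid T_1$.

In both cases \eqref{psi1} now yields $16\mid T_0$. The theorem follows from \eqref{sigU} and \eqref{UT}.
\end{proof}

\section{Proof of Theorem \ref{exthm}}\label{sec:ex}
We first express the parity of $\Ah(X,\widetilde T)$ as an intersection number.

\begin{proposition}\label{parity}
Let $X$ be a $16$ dimensional spin manifold, and $V$ a spin bundle of rank $7$ with $\lambda(X)+2\lambda(V)=0$. Let $e$ be the Euler class of the rank $8$ real spinor bundle $\mathbb S$ of $V$. Then $\Ah(X,\widetilde T)\equiv\int_Xe^2\bmod2$.
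\end{proposition}
\begin{proof}
Every oriented $16$-manifold satisfies, with $b=-p_1(X)/4$,
\begin{equation}\label{id16}
\Ah(X,\widetilde T)-480\,\Ah(X)=\int_X\Big(-168\,b\Ah_3+24\,b^2\Ah_2-\frac29b^4\Big).
\end{equation}
Indeed, $\Omega_{16}^{SO}\otimes\Q$ has the basis $K3^4$, $K3^2\times M_8$, $K3\times M_{12}$, $M_8^2$, $\OP$, on which both sides take the values $-9216$, $-1152$, $-4032$, $0$, $0$.

In our situation $b=\lambda(V)$ and $\Ah_1(X)=b/6$. Let $p_j$, $\rho_j$ and $s_n=\sum z_i^n$ refer to $V$, and put $E=-84\rho_1+13\rho_1^2-14\rho_2$. Then
\[
\ch E=-168b+24b^2+\Big(2bs_4+\frac{14}{15}s_6\Big)+\Big(\frac{s_8}{12}+\frac{s_4^2}{24}+\frac{bs_6}{15}\Big).
\]
By Newton's formulas, with $p_1=2b$ and $p_4=0$, the right side of \eqref{id16} equals
\[
\Ah(X,E)-\frac13\int_X\big(16b^4-12b^2p_2+4bp_3+p_2^2\big).
\]
Rationally $\pm e=\prod\frac12(z_1\pm z_2\pm z_3)=\frac14(b^2-p_2)$. Therefore
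\begin{equation}\label{par1}
\Ah(X,\widetilde T)\equiv\Ah(X,\rho_1^2)+\int_Xb^4\mod2 .
\end{equation}

The Chern character of $\zeta=\mathbb S-8-\rho_1$ begins with $\frac14(p_2-b^2)$ in degree $8$, so $\Ah(X,\zeta^2)=\int_Xe^2$. From $\ch\mathbb S^2=\ch(64+16\rho_1+4\rho_2+\rho_3)$ we get
\begin{equation}\label{par2}
\Ah(X,\rho_1^2)\equiv\Ah(X,\zeta^2)+\Ah(X,\rho_3)=\int_X\Big(e^2+\frac{bp_3}3\Big)\mod2 .
\end{equation}
Finally, $b^4+bp_3$ reduces to $w_4^4+w_4w_6^2=Sq^4(w_4^3)$, where $w_i=w_i(V)$. This vanishes, because $v_4(X)$ is the reduction of $\lambda(X)=-2b$. Combining \eqref{par1} and \eqref{par2} proves the proposition.
\end{proof}

The manifold $X$ will be obtained by capping off disc bundles over $S^8$. To do so we need some information on bordism in dimension $15$. Until the proof of Theorem \ref{exthm}, spectra are $2$-complete and cohomology has coefficients in $\F_2$.

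Let $V$ be the standard rank $7$ bundle over $BG_2$. For a connected space $Z$ over $BG_2$, let $\Th(Z)$ be the Thom spectrum of $2V-14$, and put
\[
Y(Z)=\tmf\wedge\big(\Th(Z)/S^0\big),\qquad Y=Y(BG_2).
\]
Recall that $H^*BG_2=\F_2[w_4,w_6,w_7]$, with
\[
Sq^2w_4=w_6,\qquad Sq^1w_6=w_7,\qquad Sq^4w_i=w_4w_i\quad(i=4,6,7),
\]
and that $Sq^1$, $Sq^2$ vanish on the generators otherwise. Since $w_i(2V)=0$ for $0<i<8$, the Thom isomorphism is $\cA_2$-linear. Write $\cE^s_n(-)=\Ext_{\cA_2}^{s,s+n}(-,\F_2)$. The Adams spectral sequence of $Y$ then has $E_2=\cE(\widetilde H^*BG_2)$. The formulas above give a splitting of $\cA_2$-modules
\[
\widetilde H^*BG_2=N\oplus N',
\]
where $N$ is spanned by the nine monomials with one or two factors, and $N'$ by those with at least three.

\begin{lemma}\label{ext}
We have $\cE_{15}(N')=0$. The group $\cE^s_{15}(N)$ has dimension at most $1$ for $s=2,3,4$, and vanishes otherwise. There is $v\in\cE^1_{16}(N)$ with $h_0^nv\neq0$ for all $n$.
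\end{lemma}
\begin{proof}
Consider the cyclic modules
\[
P=\cA_2/\cA_2(Sq^1,Sq^2Sq^3),\qquad P'=\cA_2/\cA_2Sq^2,
\]
with generators $u$ and $t$. They are induced from the $\cA_1$-modules with bases $u$, $u_2=Sq^2u$, $u_3=Sq^3u$ and $t$, $t_1=Sq^1t$, $t_3=Sq^2Sq^1t$. So their Ext groups are the standard Adams charts of $\Sigma^{-4}ko\langle4\rangle$ and $\Sigma^{-1}ko\langle1\rangle$. In particular
\[
\cE_3(P)=\cE_{11}(P)=\cE_6(P')=0,
\]
the group $\cE_{13}(P)$ is finite, and $\cE_7(P')$ is one $h_0$-tower starting at $s=3$.

The map $\Sigma^{12}P\to N'$ with $u\mapsto w_4^3$ is onto through degree $15$ and injective through degree $17$. Hence $\cE_{15}(N')\cong\cE_3(P)=0$.

The map $P\to\Sigma^{-4}N$ with $u\mapsto w_4$ is onto. Let $K$ be its kernel. A basis of $\cA_2/\!/\cA_1$ lies in degrees $0,4,6,7,10,11,13,17$. Counting dimensions, through degree $14$ the module $K$ has a basis in degrees
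\[
6,\ 7,\ 9,\ 10,\ 11,\ 12,\ 13,\ 13,\ 13,\ 14 .
\]
Since $Sq^6w_4=0$ and $Sq^2Sq^6=Sq^7Sq^1$, there is a map $g:\Sigma^6P'\to K$ with $g(t)=Sq^6u$. By the Adem relations, its values on a basis of $P'$ through degree $7$, computed in $\cA\otimes_{\cA_2}P\supset P$, are
\begin{gather*}
t\mapsto Sq^6u,\qquad t_1\mapsto Sq^7u,\qquad t_3\mapsto Sq^7u_2,\qquad Sq^4t\mapsto Sq^{10}u+Sq^8u_2,\\
Sq^4t_1\mapsto Sq^{11}u+Sq^9u_2,\qquad Sq^6t\mapsto Sq^{10}u_2+Sq^9u_3,\\
Sq^6t_1\mapsto Sq^{13}u+Sq^{10}u_3,\qquad Sq^7t\mapsto Sq^{11}u_2,\qquad Sq^4t_3\mapsto Sq^{11}u_2 .
\end{gather*}
The squares $Sq^6,Sq^7,Sq^{10},Sq^{11},Sq^{13}$ are nonzero in $\cA/\!/\cA_1$. So the image $I$ of $g$ equals $K$ through degree $12$ and has codimension one in degree $13$. The kernel $J\subset P'$ of $g$ begins in degree $7$, with the single class $Sq^7t+Sq^4t_3$.

This class is killed by $Sq^1$, since $Sq^5t_3=(Sq^2Sq^3+Sq^4Sq^1)t_3=0$. It is not a $Sq^1$-boundary in $\cA/\cA Sq^2$, which is spanned by $Sq^6t$ in degree $6$. After inverting $h_0$, Ext over $\cA$ is dual to $Sq^1$-homology. Thus $\cE_7(J)$ is a tower starting at $s=0$, and $\cE^s_7(P')\to\cE^s_7(J)$ is onto exactly for $s\geq3$. It follows that $\cE^s_{12}(K)\cong\cE^s_{12}(I)$ is $\F_2$ for $s=1,2,3$ and zero otherwise. Since $\cE_{11}(P)=0$, this group maps onto $\cE^{s+1}_{15}(N)$. This proves the second assertion.

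Finally, $Sq^1g(Sq^6t_1)=Sq^{11}u_3$ spans $K$ in degree $14$. So $K$ has a $Sq^1$-cycle of degree $13$ outside $I$. The nonzero map $K\to K/I\to\Sigma^{13}\F_2$ does not vanish on this cycle, and hence generates an infinite $h_0$-tower in $\cE_{13}(K)$. As $\cE_{13}(P)$ is finite, its image $v\in\cE^1_{16}(N)$ does too.
\end{proof}

\begin{lemma}\label{filt}
An element of $\pi_{15}Y$ of Adams filtration at least $3$ is zero.
\end{lemma}
\begin{proof}
Put $b=\lambda(V)$ and $p=p_3(V)$. The Chern roots of $V$ satisfy $z_1+z_2+z_3=0$, which gives
\begin{align*}
\Ah(V)^{-2}&=1+\frac b6+\frac{b^2}{80}+\frac{17b^3+p}{30240}+\cdots,\\
\ch\rho_1&=2b+\frac{b^2}6+\frac{2b^3+3p}{360}+\frac{b^4+4bp}{10080}+\cdots,\\
\ch\rho_2&=b^2+\Big(\frac{b^3}6-\frac p4\Big)+\Big(\frac{b^4}{80}-\frac{bp}{30}\Big)+\cdots .
\end{align*}
The $\Ah$-class of a string bundle is $1+\frac{\iota}{240}-\frac{\omega}{2016}+\cdots$. The Dirac indices twisted by the reduced classes $\rho_1$ and $\rho_2$ are homomorphisms $\pi_{16}Y\to\Z_2$. By the above they are given by the classes
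\[
-\frac{b\omega}{1008}+\frac{b^2\iota}{480}+\frac{4b^4}{945}+\frac{bp}{540},
\qquad\qquad
\frac{b^2\iota}{240}+\frac{19b^4}{360}-\frac{3bp}{40}.
\]
Consequently, on any element of $\pi_{16}Y$,
\begin{equation}\label{imp}
b^4\equiv bp\equiv0\bmod8\quad\Longrightarrow\quad b^2\iota\equiv b\omega\equiv0\bmod8 .
\end{equation}

The reductions of $b\omega$, $b^2\iota$, $b^4$, $bp$ form a basis of the $Sq^1$-homology of $H^*Y$ in degree $16$. The class $v$ of Lemma \ref{ext} defines a nonzero functional $\bar v$ on this homology. It vanishes on $b^4$ and $bp$, whose reductions lie in $N'$. If $h_0v$ were a permanent cycle, it would be represented by an element of $\pi_{16}Y$ on which each of the four classes $c$ takes the value $4\bar v(c)$ modulo $8$. This contradicts \eqref{imp}.

So $h_0v$ supports a differential. By Lemma \ref{ext} its target has filtration $4$. Hence $h_0d_2v=d_2(h_0v)\neq0$, and the classes $d_2v$ and $h_0d_2v$ span the $E_2$-term in stem $15$ and filtrations at least $3$.
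\end{proof}

\begin{proposition}\label{null}
Let $\Sigma$ be a simply connected space over $BG_2$ with the mod $2$ cohomology of $S^{15}$ and with $H^4(\Sigma;\Z)=0$. Then the map $\tmf_{15}\Th(\Sigma)\to\tmf_{15}\Th(BG_2)$ is zero.
\end{proposition}
\begin{proof}
The map $\Sigma\to BG_2$ lifts to the homotopy fibre $F$ of $b:BG_2\to K(\Z,4)$. The ring $H^*K(\Z,4)$ is polynomial on generators of degrees $4,6,7,10,11,13,18,\dots$, and the first three map to $w_4,w_6,w_7$. By the Eilenberg--Moore spectral sequence, $\widetilde H^nF=0$ for $n\leq16$ unless $n=9,10,12$.

Both maps $Y(\Sigma)\to Y(F)\to Y$ therefore vanish in cohomology. So an element $z\in\pi_{15}Y$ coming from $Y(\Sigma)$ has Adams filtration at least $2$. It is represented in $\cE^2_{15}(N\oplus N')=\cE^2_{15}(N)$ by an element in the image of the connecting homomorphism of
\[
0\longrightarrow\widetilde H^{*-1}F\longrightarrow H^*(BG_2,F)\longrightarrow N\oplus N'\longrightarrow0 .
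\]
The lift of $w_4$ to $H^4(BG_2,F)$ is killed by $Sq^1$, and by $Sq^5$ and $Sq^6$ because of instability. In the notation of Lemma \ref{ext}, it defines a map $\Sigma^4P\to H^*(BG_2,F)$ which vanishes on $\Sigma^4I$. Since $\widetilde H^{16}F=0$, this map vanishes on $\Sigma^4K$ through degree $17$. So the sequence splits over $N$ through degree $17$, and the connecting homomorphism into $\Ext^{2,17}_{\cA_2}(N,\F_2)$ is zero. Thus $z$ has filtration at least $3$, and $z=0$ by Lemma \ref{filt}.

It remains to show that the generator $\eta\kappa$ of $\pi_{15}\tmf$ dies on the bottom cell of $\Th(BG_2)$. Restrict along $\mathbb HP^2\subset BSU(2)\to BG_2$, where $V$ is stably the quaternionic line bundle. Up to odd multiples of the attaching maps, $\Th(\mathbb HP^2)=S^0\cup_{2\nu}e^4\cup_\nu e^8$, the last $\nu$ being detected by $Sq^4$. Composing the attaching map of $e^8$ with Toda's class $\epsilon\in\pi_8^s$ shows that $\langle2\nu,\nu,\epsilon\rangle$ dies on the bottom cell. The Jacobi identity gives
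\[
\langle2\nu,\nu,\epsilon\rangle\pm\langle\nu,\epsilon,2\nu\rangle\pm\langle\epsilon,2\nu,\nu\rangle=0,
\]
where the brackets have no indeterminacy because $\pi_{12}^s=0$ and $\epsilon\pi_7^s=0$. The second bracket is $2\langle\nu,\epsilon,\nu\rangle$. The third contains $\langle\epsilon,2,\nu^2\rangle$, and hence equals $\bar\epsilon=\eta\kappa$ \cite[Chapter X]{Tod62}. So the first maps to $\eta\kappa$ in $\pi_{15}\tmf=\Z/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exthm}]
The group $Spin(7)$ acts transitively on the unit sphere of its spinor representation, with stabilizer $G_2$. Since $\pi_6(G_2)=\Z/3$, there is a $Spin(7)$-bundle over $S^8$ whose spinor bundle has Euler number $3$. Let $D$ be the disc bundle of this spinor bundle, and pull the $Spin(7)$-bundle back to $D$. As $D$ is $7$-connected, $TD\oplus2V$ has a string structure. The tautological section of $\mathbb S$ reduces the structure group to $G_2$ over $\Sigma=\partial D$.

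Thus $\Sigma$ defines a class in $\pi_{15}(MString\wedge\Th(BG_2))$, the finitely generated bordism group of manifolds with a $G_2$-bundle and a string structure on $T\oplus2V$. By Proposition \ref{null} this class has odd order $r$. Glue $r$ copies of $D$ to a null-bordism of $r\Sigma$. The result is a spin manifold $X$ with a $Spin(7)$-bundle such that $\lambda(X)+2\lambda(V)=0$.

The bundle $\mathbb S$ over $X$ has a transverse section vanishing exactly on the $r$ copies of $S^8$. So $\int_Xe^2=\pm3r$ is odd, and Proposition \ref{parity} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}
We pass from spin manifolds to string manifolds by means of Cayley plane bundles.

\begin{lemma}\label{cayley}
Let $Z$ be a spin manifold with a spin bundle $V$ of rank at most $9$ such that $\lambda(Z)+2\lambda(V)=0$. Then $\ep^2\phi(Z)\in\phi(\Omega_*^{String})$.
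\end{lemma}
\begin{proof}
Stabilize $V$ to rank $9$, and let $M\to Z$ be the associated bundle with fibre $\OP=F_4/Spin(9)$. By multiplicativity, $\phi(M)=\ep^2\phi(Z)$. The fixed point of $Spin(9)$ gives a section $Z\to M$, whose normal bundle is the rank $16$ spinor bundle of $V$. Its weights $\frac12(\pm z_1\pm z_2\pm z_3\pm z_4)$ show that its spin class is $2\lambda(V)$, already in $H^4(BSpin(9);\Z)=\Z$. So $TM|_Z$ is string. The fibre is $7$-connected, so the section induces isomorphisms on cohomology through degree $4$. Hence $M$ is string.
\end{proof}

\begin{proposition}\label{ideal}
If a homogeneous polynomial $f$ satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{main}, then $\ep^2f\in\phi(\Omega_*^{String})$.
\end{proposition}
\begin{proof}
By \eqref{a01}, $y=\phi(M_8)=x^2-288\ep$. The set $\mathcal I$ of all $f$ with $\ep^2f\in\phi(\Omega_*^{String})$ is a module over $\Z[y,\ep^2]$. Condition (i) says that $f$ is an integral combination of the $y^i\ep^j$, or of the $2xy^i\ep^j$. Since $8\mid288$, condition (ii) says that a coefficient with $i=0$ and $j$ odd is divisible by $8$ in the first case, and by $2$ in the second. So it suffices to show that $\mathcal I$ contains
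\[
1,\qquad 8\ep,\qquad 2x,\qquad 4x\ep,\qquad y\ep,\qquad 2xy\ep .
\]

The first comes from $\OP$, and the second from \cite[Theorem 1]{HH24}. For the third, choose a complex line bundle $L$ over $K3$ with $c_1(L)^2=6$. Since $\lambda(K3)=-24$ and $\lambda(L^{\otimes2})=12$, Lemma \ref{cayley} gives $2x\in\mathcal I$.

For the fourth, take a smooth quartic $Z_1\subset\mathbb CP^7$, and a smooth intersection $Z_2\subset\mathbb CP^8$ of a quadric and a cubic. Both have $c_1=4h$, where $h$ is the hyperplane class. So they are spin, and their $\Ah$-genera vanish by Kodaira's theorem. We have $\lambda(Z_1)=-4h^2$ and $\lambda(Z_2)=-2h^2$. Thus Lemma \ref{cayley} applies, with $V=\mathcal O(2)$ and $V=\mathcal O(1)\oplus\mathcal O(1)$ respectively. By the signature theorem,
\begin{align*}
\Sig(Z_1)&=[t^7]\ \frac1{1-t^2}\cdot\frac{4t+4t^3}{1+6t^2+t^4}=-576,\\
\Sig(Z_2)&=[t^8]\ \frac1{1-t^2}\cdot\frac{2t}{1+t^2}\cdot\frac{3t+t^3}{1+3t^2}=-160 .
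\end{align*}
Hence $\phi(Z_1)=72x\ep$ and $\phi(Z_2)=20x\ep$, and $4x\ep\in\mathcal I$.

Finally, let $(X,V)$ be as in Theorem \ref{exthm}. By \eqref{spin} and \eqref{a01},
\[
\phi(X)=n_0y^2+n_1y\ep+n_2\ep^2,\qquad n_i\in\Z,\quad n_1\text{ odd}.
\]
Apply Lemma \ref{cayley} to $(X,V)$ and to $(K3\times X,\,L^{\otimes2}\oplus V)$. Since $1,2x\in\mathcal I$, we get $n_1y\ep\in\mathcal I$ and $2n_1xy\ep\in\mathcal I$. We already know that $8y\ep$ and $4xy\ep$ lie in $\mathcal I$. Therefore so do $y\ep$ and $2xy\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a string manifold of dimension $4m$. Condition (i) holds by \eqref{spin}. We have $\Sig(M)=\sum a_j(-8)^{m-2j}$. So (ii) says that $\Sig(M)$ is divisible by $8$ if $m\equiv2\bmod4$, and by $32$ if $m\equiv3\bmod4$. The former holds because the middle Wu class vanishes \cite[Theorem 1.2]{Hoe20}. The latter is Theorem \ref{sigthm}.

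By \eqref{a01}, the pairs $(a_0,a_1)$ that occur for string manifolds can be read off from Theorem \ref{witten}. For $m=1$ the Witten genus vanishes. For $m=2,3,4,5,7$ its image is generated by $E_4$, $2E_6$, $E_4^2$, $2E_4E_6$, $2E_4^2E_6$. The ratios of the coefficient of $q$ to the constant term are $240$, $-504$, $480$, $-264$, $-24$, which gives the five equations in (iii). For $m=6$ the image is generated by $E_4^3$ and $24\Delta$, so $a_0$ is arbitrary and $a_1$ is an arbitrary multiple of $24$. For $m\geq8$ the image contains
\begin{align*}
&E_4^{m/2}\ \text{ and }\ E_4^{(m-6)/2}\Delta&&\text{if $m$ is even},\\
&2E_4^{(m-3)/2}E_6\ \text{ and }\ 2E_4^{(m-9)/2}E_6\Delta&&\text{if $m$ is odd}.
\end{align*}
So for every $m$, the pairs that occur are exactly those allowed by (i) and (iii). In particular (iii) is necessary.

Conversely, let $f$ satisfy (i)--(iii). Choose a string manifold $M$ whose elliptic genus has the same $a_0$ and $a_1$ as $f$. If $m\leq3$ then $f=\phi(M)$. Otherwise $f-\phi(M)=\ep^2f'$, and $f'$ satisfies (i) and (ii) for $m-4$, because $f$ and $\phi(M)$ both satisfy them for $m$. By Proposition \ref{ideal}, $f\in\phi(\Omega_{4m}^{String})$.
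\end{proof}

\end{document}
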